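\documentclass[a4paper, oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of Harder's denominator theorem for $\mathrm{SL}_2(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

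\begin{abstract}
A theorem of Harder identifies the denominator of the Eisenstein class of weight $n+2$ for $\mathrm{SL}_2(\Z)$ with the numerator of $\zeta(-1-n)$. We give a short, self-contained proof, valid for every even $n\geq 2$ and at every prime, which uses no Hecke operators, $p$-adic $L$-functions or Hida theory. The upper bound is read off from two explicit power series. The lower bound comes from one period computation and Hadamard's inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The denominator of the Eisenstein class}

Put $\Gamma:=\mathrm{SL}_2(\Z)$. Write $Y:=\Gamma\backslash\bbH$ for the quotient of the upper half plane, and $Y^{\BS}$ for its Borel--Serre compactification. Fix an even integer $n\geq 2$. The binary forms of degree $n$ over $\Z$ make up a $\Gamma$-module $\cM_n$, whose dual $\cM_n^\vee$ we regard as a sheaf on $Y^{\BS}$. The Eichler--Shimura homomorphism $r$ sends the Eisenstein series
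\[
E_{n+2}(z):=1+\frac{2}{\zeta(-1-n)}\sum_{m=1}^{\infty}\sigma_{n+1}(m)q^m,\qquad q:=e^{2\pi iz},
\]
to the Eisenstein class
\[
\Eis_n:=r(E_{n+2})\in H^1(Y^{\BS},\cM_n^\vee\otimes\C).
\]
Its denominator $\Delta(\Eis_n)$ is the least positive integer $\Delta$ for which $\Delta\Eis_n$ lies in the image of $H^1(Y^{\BS},\cM_n^\vee)$.

\begin{thm}[Harder \cite{Har25}; see {\cite[Theorem 2.13]{BS25}}]\label{thm:main}
Let $n\geq 2$ be even. Then the class $\Eis_n$ is rational, and
\[
\Delta(\Eis_n)=\text{the (positive) numerator of }\zeta(-1-n).
\]
\end{thm}

\begin{rmk}
At primes $p>n$, Haberland \cite{Hab83} had obtained the upper bound. He also obtained equality, provided that one of the products $\zeta(-\nu)\zeta(\nu-n)$ with $0<\nu<n$ is prime to $p$.
\end{rmk}

Harder's argument was worked out in full by Bekki and Sakamoto \cite[\S\S3--8]{BS25}. They lift the images of modular symbols under $T_p^{m!}$ to cycles, and express the $p$-adic limits of the periods by Kubota--Leopoldt $L$-functions. They then show that these cycles generate the ordinary homology modulo the boundary. For $p<n$ they conclude by a bound on the index of irregularity, and they reduce the remaining primes to this case by changing the weight through Hida theory.

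The purpose of this paper is to give a direct proof which stays in one weight. Besides standard computations with Fourier series, Gauss sums and Mellin transforms, it uses four classical facts:
\begin{itemize}
\item Euler's evaluation of $\zeta(s)$ at negative integers and at positive even integers;
\item the von Staudt--Clausen theorem: $\ord_p(B_k)=-1$ if $k>0$ is even and $p-1\mid k$;
\item Dirichlet's theorem: $L(1,\chi)\neq0$ for every non-trivial Dirichlet character $\chi$;
\item Hadamard's inequality: $\det(B)^2\leq m^m$ for an $m\times m$ matrix $B$ with entries $\pm1$.
\end{itemize}

\subsection{Strategy of the proof of Theorem \ref{thm:main}}

Throughout, we put
\[
k:=n+2,\qquad G:=\zeta(1-k)E_k=\zeta(1-k)+2\sum_{m=1}^{\infty}\sigma_{n+1}(m)q^m .
\]
The proof has three parts, which are put together in \S\ref{sec:proof}.

\begin{enumerate}
\item[(I)] In \S\ref{sec:prelim} we check that the class of a modular form is integral exactly when the form has a primitive whose cocycle is integral.

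\item[(II)] In \S\ref{sec:upper} we show that, for any integer $c\geq2$, the form $(1-c^k)G$ has a cocycle whose values at the two standard generators of $\Gamma$ are the degree $n$ parts of
\[
g(x)g(y)\quad\text{and}\quad\frac{g(x+y)-g(y)}{e^x-1},
\qquad\text{where}\quad
g(x)=\frac{c}{e^{cx}-1}-\frac{1}{e^x-1}+\frac{c-1}{2}.
\]
Both are power series in $e^x-1$ and $e^y-1$ over $\Z[1/c]$. This gives the upper bound.

\item[(III)] In \S\ref{sec:lower} we show that no odd prime $p$ divides $r(G)$. If $p$ did, then integrating a combination of $G(z)$, $G(2z)$ and $G(4z)$ from $-a/p$ to $a/p$ would give $BDB\equiv0\pmod p$. Here $B$ is a non-singular matrix of signs of size $(p-1)/2$, and $D$ is invertible modulo $p$. Hadamard's inequality rules this out. This gives the lower bound.
\end{enumerate}

\begin{rmk}
The ideas behind (II) are well known. The periods of $G$ in Lemma \ref{lem:cocycle} are classical; see \cite{Hab83}, \cite{Zag91} and \cite[Lemma 7.1]{Bro14}. Cocycles with values in formal series were studied by Solomon \cite{Sol98}. Obtaining integrality by smoothing with an auxiliary integer or ideal is the method of Cassou-Nogu\`es \cite{CN79}, of Charollois, Dasgupta and Greenberg \cite{CDG15}, and of Beilinson, Kings and Levin \cite{BKL18}, among others. We carry it out by hand, including the extra factor $2$ which Theorem \ref{thm:main} requires. O'Sullivan \cite{OS23} proved a related integrality statement by means of Kummer congruences.
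\end{rmk}

\begin{rmk}
Part (III) also has precedents. In weight $2$, Stevens \cite{Ste85} determined period lattices of Eisenstein series from integrals between cusps, that is, from twisted $L$-values. The matrix $B$ is a form of the Demjanenko matrix (cf.\ \cite{Haz90}), and the idea of estimating such a determinant by Hadamard's inequality goes back to Carlitz \cite{Car61}. Carlitz's estimate also underlies the bound on the index of irregularity used in \cite{BS25}, so the two proofs draw their non-vanishing from the same source. The simplification is that the periods in (III) produce the matrix $B$ itself, whatever the relative size of $p$ and $n$.
\end{rmk}

\section{Preliminaries and the Eisenstein class}\label{sec:prelim}

In this section, we describe the integral structure on cohomology in terms of cocycles.

\subsection{Primitives and their cocycles}

The forms $e_\nu:=X_1^\nu X_2^{n-\nu}$ $(0\leq\nu\leq n)$ are a basis of $\cM_n$. For $\gamma=\smat{a&b\\c&d}$ we write $P|\gamma:=P(aX_1+bX_2,cX_1+dX_2)$. For an additive subgroup $A\subset\C$, we define a left $\Gamma$-module by
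\[
V(A):=\Hom_\Z(\cM_n,A),\qquad(\gamma v)(P):=v(P|\gamma).
\]
Thus $V(\Z)=\cM_n^\vee$. The matrix $-1$ acts trivially, and the action on $V(\C)$ extends to $\mathrm{GL}_2(\Q)$. Put
\[
S:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
T:=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
U:=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.
\]
Each of the pairs $\{S,T\}$ and $\{S,U\}$ generates $\Gamma$. Modulo $\pm1$, the stabilizers of $i$ and of $\rho:=e^{2\pi i/3}$ are generated by $S$ and by $U$, respectively.

Let $f$ be a modular form of weight $k$ for a congruence subgroup $\Gamma'\subset\Gamma$. A \emph{primitive} of $f$ is a holomorphic map $F\colon\bbH\to V(\C)$ such that
\[
\frac{d}{dz}F(z)(P)=f(z)P(z,1)\qquad(P\in\cM_n).
\]
It is unique up to adding a constant $v\in V(\C)$. By the modularity of $f$, the element
\[
C_F(\gamma):=F(\gamma z)-\gamma F(z)\qquad(\gamma\in\Gamma')
\]
is independent of $z$. We have
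\[
C_F(\gamma\gamma')=C_F(\gamma)+\gamma C_F(\gamma'),\qquad C_{F+v}(\gamma)=C_F(\gamma)+(1-\gamma)v.
\]
In particular, $C_F$ takes values in $V(A)$ as soon as it does so on a set of generators.

\subsection{Cohomology of the modular curve}

The group $H^1(Y^{\BS},V(A))=H^1(Y,V(A))$ is computed by the $\Gamma$-equivariant $V(A)$-valued cochains on $\bbH$. Now $\bbH$ has an equivariant deformation retraction onto the tree formed by the translates of the geodesic arc from $i$ to $\rho$, and this arc is a fundamental domain for the tree (see \cite[VIII.9]{Bro82}). This gives the standard description
\[
H^1(Y^{\BS},V(A))=V(A)\big/\bigl(V(A)^S+V(A)^U\bigr).
\]
If $f$ has level $\Gamma$ and $F$ is a primitive of $f$, then $r(f)$ is the class of the cochain which assigns $F(\beta)-F(\alpha)$ to a path from $\alpha$ to $\beta$. It is therefore represented by $F(\rho)-F(i)$.

\begin{rmk}
The definition $\Eis_n=r(E_k)$ is that of \cite[\S2.7]{BS25}. Harder instead takes the unique Hecke-equivariant lift of the generator of the boundary cohomology. The two classes agree, because $r$ is Hecke-equivariant and $E_k$ is an eigenform with constant term $1$.
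\end{rmk}

We call a class in $H^1(Y^{\BS},V(\C))$ \emph{$A$-integral} if it comes from $H^1(Y^{\BS},V(A))$. Consider the lattice of period polynomials
\[
W:=\{P\in\cM_n : P+P|S=P+P|U+P|U^2=0\}.
\]
The annihilator of $V(\C)^S+V(\C)^U$ is $W\otimes\C$, so restriction to $W$ identifies $H^1(Y^{\BS},V(\C))$ with $\Hom_\Z(W,\C)$. Since $W$ is a direct summand of $\cM_n$, a class is $A$-integral if and only if it maps $W$ into $A$. In particular, a class which is $\Z_{(p)}$-integral for every prime $p$ is $\Z$-integral.

\subsection{A criterion for integrality}

The following lemma is trivial after inverting $6$.

\begin{lem}\label{lem:elliptic}
For every $P\in W$ there are $Q_S,Q_U\in\cM_n$ such that $P=Q_S-Q_S|S=Q_U-Q_U|U$.
\end{lem}

\begin{proof}
The relations defining $W$ give
\[
P(-1,0)+P(0,1)=0,\qquad P(1,-1)+P(-1,0)+P(0,1)=0,\qquad P(1,-1)+P(1,1)=0.
\]
Hence $P(1,1)=0$.

Write $P=\sum_\nu a_\nu e_\nu$. Since $e_\nu|S=(-1)^\nu e_{n-\nu}$, we have $a_{n-\nu}=-(-1)^\nu a_\nu$. Thus $a_{n/2}\equiv P(1,1)=0\pmod2$, and we can take $Q_S:=\sum_{\nu<n/2}a_\nu e_\nu+\frac12a_{n/2}e_{n/2}$.

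Next, let $\tau$ be the automorphism $X_1\mapsto X_2\mapsto X_3\mapsto X_1$ of $\Z[X_1,X_2,X_3]$. Put $\Tr:=1+\tau+\tau^2$ and $\ell:=X_1+X_2+X_3$. Modulo $\ell$, the map $\tau$ becomes $Q\mapsto Q|U$. Hence $\Tr P=\ell R$ for a $\tau$-invariant integral form $R$. Evaluating at $(1,1,1)$ gives $R(1,1,1)=P(1,1)=0$.

In each degree, at most one monomial is fixed by $\tau$, and the other monomials lie in orbits of length $3$. So the coefficient of a fixed monomial in $R$ is divisible by $3$, and $R=\Tr R'$ for an integral form $R'$. Then $\Tr(P-\ell R')=0$, which means that the coefficients of $P-\ell R'$ sum to zero along each orbit. Therefore $P-\ell R'=(1-\tau)Q$ for an integral form $Q$ of degree $n$, and we can take $Q_U:=Q(X_1,X_2,-X_1-X_2)$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $f$ be a modular form of weight $k$ and level $\Gamma$. Then $r(f)$ is $A$-integral if and only if $f$ has a primitive $F$ with $C_F(\Gamma)\subset V(A)$.
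\end{prop}

\begin{proof}
Suppose that $F$ is such a primitive. Since $C_F(S)=(1-S)F(i)$ and $C_F(U)=(1-U)F(\rho)$, Lemma \ref{lem:elliptic} gives
\[
(F(\rho)-F(i))(P)=C_F(U)(Q_U)-C_F(S)(Q_S)\in A\qquad(P\in W).
\]
Conversely, suppose that $F(\rho)-F(i)=v+v_S+v_U$ with $v\in V(A)$, $v_S\in V(\C)^S$ and $v_U\in V(\C)^U$. Normalize $F$ by $F(i)=-v_S$. Then $C_F(S)=0$ and $C_F(U)=(1-U)v\in V(A)$.
\end{proof}

\section{The upper bound}\label{sec:upper}

The aim of this section is to prove the following.

\begin{prop}\label{prop:upper}\
\begin{enumerate}
\item If $p$ is a prime and $c\geq2$ is an integer prime to $p$, then $(1-c^k)r(G)$ is $\Z_{(p)}$-integral.
\item The class $\frac12(1-3^k)r(G)$ is $\Z_{(2)}$-integral.
\end{enumerate}
\end{prop}

\subsection{The cocycle of $G$}

For $h\in\C[[x,y]]$, we define $[h]\in V(\C)$ by
\[
[h](P):=\bigl(P(\partial_x,\partial_y)h\bigr)(0,0).
\]
This depends only on the part of $h$ of degree $n$. By the chain rule,
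\[
S[h]=[h(y,-x)],\qquad T[h]=[h(x,x+y)],\qquad c^n[h]=[h(cx,cy)].
\]
We shall use the odd power series
\[
b(x):=\frac1x-\frac1{e^x-1}-\frac12=\sum_{\nu\geq1}\zeta(-\nu)\frac{x^\nu}{\nu!}.
\]

\begin{lem}\label{lem:cocycle}
The form $G$ has a primitive $F$ such that
\[
C_F(S)=-[b(x)b(y)],\qquad C_F(T)=\left[\frac{b(x+y)-b(y)}{x}\right].
\]
\end{lem}

\begin{proof}
Put $\kappa:=\zeta(-1-n)$, and start with the primitive
\[
F(z)(P):=\kappa\int_0^zP(t,1)\,dt-\int_z^{i\infty}(G(t)-\kappa)P(t,1)\,dt.
\]
As $G$ has period $1$, we have $C_F(T)(P)=\kappa\int_0^1P(t,1)\,dt$. Since $P(t,1)=[(tx+y)^n/n!](P)$, this says that
\[
C_F(T)=\left[\kappa\,\frac{(x+y)^{n+1}-y^{n+1}}{(n+1)!\,x}\right]=\left[\frac{b(x+y)-b(y)}{x}\right].
\]

Put $I(s):=\int_1^\infty(G(it)-\kappa)t^{s-1}\,dt-\kappa/s$, so that $F(i)(e_\nu)=-i^{\nu+1}I(\nu+1)$. Splitting the Mellin transform of $G(it)-\kappa$ at $t=1$ and using $G(i/t)=(it)^kG(it)$, we get Hecke's formula
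\[
I(s)+i^kI(k-s)=\Lambda(s):=2(2\pi)^{-s}\Gamma(s)\zeta(s)\zeta(s-n-1).
\]
Hence for $0<\nu<n$ we have
\[
C_F(S)(e_\nu)=F(i)\bigl(e_\nu-(-1)^\nu e_{n-\nu}\bigr)=-i^{\nu+1}\Lambda(\nu+1)=-\zeta(-\nu)\zeta(\nu-n).
\]
For odd $\nu$ the last equality is Euler's formula for $\zeta(\nu+1)$, and for even $\nu$ it holds because $\zeta(\nu-n)=0$. Moreover, $C_F(S)(e_0)=F(i)(e_0-e_n)=-C_F(S)(e_n)$. It follows that
\[
C_F(S)+[b(x)b(y)]=\theta[x^n-y^n]=\theta(1-S)[x^n]
\]
for some $\theta\in\C$. Since $T$ fixes $[x^n]$, the primitive $F-\theta[x^n]$ has the required cocycle.
\end{proof}

\subsection{Smoothing}

For an integer $c\geq2$, put $g(x):=b(x)-c\,b(cx)$. This series is again odd.

\begin{lem}\label{lem:smooth}
The form $(1-c^k)G$ has a primitive $F_c$ such that
\[
C_{F_c}(S)=[g(x)g(y)],\qquad C_{F_c}(T)=\left[\frac{g(x+y)-g(y)}{e^x-1}\right].
\]
\end{lem}

\begin{proof}
Let $F$ be as in Lemma \ref{lem:cocycle}. Since $(1-c^k)[h]=[h(x,y)-c^2h(cx,cy)]$, we have
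\[
(1-c^k)C_F(S)=[g(x)g(y)-b(x)g(y)-g(x)b(y)],\qquad
(1-c^k)C_F(T)=\left[\frac{g(x+y)-g(y)}{x}\right].
\]
The element $v:=[b(x)g(y)]$ satisfies
\[
(1-S)v=[b(x)g(y)+g(x)b(y)],\qquad(1-T)v=-\bigl[b(x)\bigl(g(x+y)-g(y)\bigr)\bigr].
\]
Put $F_c:=(1-c^k)F+v$. The formula for $S$ follows at once. The formula for $T$ follows from $\frac1x-b(x)=\frac1{e^x-1}+\frac12$, because the odd series $g(x+y)-g(y)$ has no term of degree $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:upper}}

(1) Put $u:=e^x-1$ and $w:=e^y-1$, and let $\mathcal R:=\Z_{(p)}[[u,w]]\subset\Q[[x,y]]$. This ring is stable under $\partial_x=(1+u)\partial_u$ and $\partial_y=(1+w)\partial_w$. Hence $[h]\in V(\Z_{(p)})$ for every $h\in\mathcal R$.

As $p\nmid c$, we have $(1+u)^c-1\in cu(1+u\Z_{(p)}[u])$ and $(c-1)/2\in\Z_{(p)}$. Therefore
\[
g(x)=\frac{c}{(1+u)^c-1}-\frac1u+\frac{c-1}{2}\in\Z_{(p)}[[u]].
\]
Since $e^{x+y}-1=w+u(1+w)$, we also get $g(x+y)-g(y)\in u\mathcal R$. Thus both series in Lemma \ref{lem:smooth} lie in $\mathcal R$, and Proposition \ref{prop:criterion} gives (1).

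(2) Take $p=2$ and $c=3$. The operator $\partial_x^2-\partial_x=(1+u)^2\partial_u^2$ maps $\mathcal R$ into $2\mathcal R$, and so does $\partial_y^2-\partial_y$. Hence for $h\in\mathcal R$, each value $[h](e_\nu)$ is congruent modulo $2\Z_{(2)}$ to the coefficient of one of $x$, $y$, $xy$ in $h$.

The cocycle of the primitive $F_3+[e^{x+y}]$ takes the values $[h_S]$ at $S$ and $[h_T]$ at $T$, where
\[
h_S:=g(x)g(y)+e^{x+y}-e^{y-x},\qquad
h_T:=\frac{g(x+y)-g(y)}{e^x-1}+e^{x+y}-e^{2x+y}.
\]
Both series lie in $\mathcal R$. Since $g(x)=\frac23x-\frac19x^3+\cdots$, the coefficients of $x$, $y$, $xy$ are $2,\,0,\,\frac{22}{9}$ in $h_S$ and $-\frac43,\,0,\,-\frac43$ in $h_T$. So this cocycle takes values in $V(2\Z_{(2)})$, and Proposition \ref{prop:criterion} gives (2).
\qed

\section{The lower bound}\label{sec:lower}

In this section, we fix an odd prime $p$ and prove the following.

\begin{prop}\label{prop:lower}
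The class $r(G)$ is not $p\Z_{(p)}$-integral.
\end{prop}

It is an immediate consequence of Lemmas \ref{lem:divisible}, \ref{lem:period} and \ref{lem:hadamard} below.

\subsection{An Eisenstein series of level $4$}

Consider the modular form
\[
H(z):=G(z)-(1+2^k)G(2z)+2^kG(4z)
\]
for $\Gamma_0(4)$. Its constant term is zero, and its Dirichlet series is $2(1-2^{-s})\zeta(s)\,(1-2^{k-s})\zeta(s-n-1)$. In other words,
\begin{equation}\label{eq:H}
H(z)=2\sum_{l\geq1\text{ odd}}\ \sum_{d\geq1}(-1)^{d-1}d^{n+1}q^{ld}.
\end{equation}
Its constant term at the cusp $0$ is $\zeta(1-k)\bigl(1-(1+2^k)2^{-k}+2^k4^{-k}\bigr)=0$.

Let $a$ be an integer prime to $p$. Choose $\alpha,\beta\in\Z$ with $\alpha p-4a\beta=1$, and put
\[
\gamma_\pm:=\begin{pmatrix}\alpha&\pm a\\ \pm4\beta&p\end{pmatrix}\in\Gamma_0(4).
\]
Since $\gamma_\pm0=\pm a/p$, the form $H$ decays exponentially at each of the cusps $i\infty$, $0$ and $\pm a/p$. So a primitive of $H$ has a value at each of them, namely its limit along any geodesic ending there. In particular, we can define
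\[
\Pi(a):=\int_{-a/p}^{a/p}H(z)\,dz.
\]

\begin{lem}\label{lem:divisible}
If $r(G)$ is $p\Z_{(p)}$-integral, then $\Pi(a)\in p\Z_{(p)}$ for every integer $a$ prime to $p$.
\end{lem}

\begin{proof}
Put $L:=V(p\Z_{(p)})$. By Proposition \ref{prop:criterion}, the form $G$ has a primitive $F$ with $C_F(\Gamma)\subset L$. Let $d\in\{1,2,4\}$ and $\delta:=\smat{d&0\\0&1}$. Then $z\mapsto d^{-1}\delta^{-1}F(\delta z)$ is a primitive of $G(\delta z)$. Its cocycle on $\Gamma_0(4)$ is $\gamma\mapsto d^{-1}\delta^{-1}C_F(\delta\gamma\delta^{-1})$, which takes values in $L$ because $p$ is odd. Hence $H$ has a primitive $\Phi$ with $C_\Phi(\Gamma_0(4))\subset L$. Letting $z\to0$ in the definition of $C_\Phi$, we get
\begin{equation}\label{eq:equivariance}
\Phi(\gamma0)-\gamma\Phi(0)\in L\qquad(\gamma\in\Gamma_0(4)).
\end{equation}

Put $\lambda_j:=\Phi(0)(X_1^{n-j}X_2^j)\in\C$ for $0\leq j<n$. Take $\gamma=\smat{1&0\\4&1}$ in \eqref{eq:equivariance} and evaluate at $X_1^{n-j-1}X_2^{j+1}$. As $\gamma$ fixes $0$, we find
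\[
4(j+1)\lambda_j\in\Z\lambda_0+\dots+\Z\lambda_{j-1}+p\Z_{(p)}.
\]
By induction, $(j+1)!\,\lambda_j\in p\Z_{(p)}$. Since $\ord_p((j+1)!)\leq j$, it follows that $p^j\lambda_j\in p\Z_{(p)}$.

Now take $\gamma=\gamma_\pm$ in \eqref{eq:equivariance}. Modulo $p\Z_{(p)}$, we obtain
\[
\Pi(a)=\bigl(\Phi(\gamma_+0)-\Phi(\gamma_-0)\bigr)(X_2^n)
\equiv\Phi(0)\bigl((4\beta X_1+pX_2)^n-(-4\beta X_1+pX_2)^n\bigr).
\]
The terms in $X_2^n$ cancel, so the right hand side is a $\Z$-linear combination of the numbers $p^j\lambda_j$ with $j<n$.
\end{proof}

\subsection{Computation of the period $\Pi(a)$}

For an integer $j$ prime to $p$, put
\begin{equation}\label{eq:square}
\varepsilon(j):=\sgn\sin\frac{2\pi j}{p}=\frac4\pi\sum_{l\geq1\text{ odd}}\frac{\sin(2\pi jl/p)}{l},
\end{equation}
where the second equality is the Fourier expansion of the square wave. Thus $\varepsilon$ is the odd function on $\F_p^\times$ which equals $1$ at $1,\dots,(p-1)/2$.

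\begin{lem}\label{lem:period}
For every integer $a$ prime to $p$, we have
\[
\Pi(a)\equiv-\frac14\sum_{j=1}^{p-1}(-1)^j\varepsilon(aj)j^n\pmod{p\Z_{(p)}}.
\]
\end{lem}

\begin{proof}
Integrating by way of $i\infty$, we see that $\Pi(a)$ is the value at $s=1$ of the entire function
\[
M(s):=i\int_0^\infty\bigl(H(-a/p+it)-H(a/p+it)\bigr)t^{s-1}\,dt.
\]
For $\re(s)$ large, we insert \eqref{eq:H} and sort the terms by the class of $d$ modulo $p$. This gives
\begin{equation}\label{eq:mellin}
M(s)=\frac{4\Gamma(s)}{(2\pi)^s}\sum_{j=1}^{p-1}Z_j(s-n-1)\sum_{l\geq1\text{ odd}}\frac{\sin(2\pi ajl/p)}{l^s},
\qquad
Z_j(s):=\sum_{\substack{d\geq1\\ d\equiv j\bmod p}}\frac{(-1)^{d-1}}{d^s}.
\end{equation}
The function $\Gamma(s)Z_j(s)$ is the Mellin transform of $\phi_j(t):=(-1)^{j-1}e^{-jt}/(1+e^{-pt})$. By repeated integration by parts, $Z_j$ is entire and $Z_j(-n)=(-1)^n\phi_j^{(n)}(0)$. Every derivative which falls on $(1+e^{-pt})^{-1}$ produces a factor $p$, so
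\[
Z_j(-n)\equiv\tfrac12(-1)^{j-1}j^n\pmod{p\Z_{(p)}}.
\]
The series over $l$ in \eqref{eq:mellin} has periodic coefficients of mean zero, and hence converges to a holomorphic function on $\re(s)>0$. We may therefore put $s=1$, and \eqref{eq:square} gives $\Pi(a)=\frac12\sum_{j=1}^{p-1}\varepsilon(aj)Z_j(-n)$. The lemma follows.
\end{proof}

\subsection{A determinant of signs}

\begin{lem}\label{lem:hadamard}
There is an integer $a$ prime to $p$ such that $\sum_{j=1}^{p-1}(-1)^j\varepsilon(aj)j^n\not\equiv0\pmod p$.
\end{lem}

\begin{proof}
Put $m:=(p-1)/2$, and consider the integral matrices
\[
B:=\bigl(\varepsilon(aj)\bigr)_{1\leq a,j\leq m},\qquad D:=\mathrm{diag}(1^n,2^n,\dots,m^n).
\]
We first check that $\det B\neq0$. As $\chi$ runs over the odd characters modulo $p$, the vectors $(\chi(j))_{1\leq j\leq m}$ form a basis of $\C^m$. Let $\mathfrak g(\chi)\neq0$ be the Gauss sum, so that $\sum_{j=1}^m\chi(j)\sin(2\pi tj/p)=\overline\chi(t)\mathfrak g(\chi)/2i$ for all $t\in\Z$. Then \eqref{eq:square} gives
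\[
\sum_{j=1}^m\varepsilon(aj)\chi(j)
=\frac{2\mathfrak g(\chi)}{\pi i}\Bigl(1-\frac{\overline\chi(2)}{2}\Bigr)L(1,\overline\chi)\cdot\overline\chi(a).
\]
Since $L(1,\overline\chi)\neq0$, the matrix $B$ sends a basis to a basis.

Suppose now that the lemma is false. Modulo $p$, the summand in the statement is unchanged by $j\mapsto p-j$. So the sum is congruent to twice the sum over even $j$, that is, to $2^{n+1}\sum_{j=1}^m\varepsilon(2aj)j^n$. Hence
\[
\sum_{j\in\F_p^\times/\{\pm1\}}\varepsilon(aj)\,j^n\,\varepsilon(j)=0\quad\text{in }\F_p
\]
for all $a\in\F_p^\times$. Replacing $j$ by $a'j$ and $a$ by $a/a'$, we get $\sum_{j=1}^m\varepsilon(aj)\,j^n\,\varepsilon(a'j)\equiv0\pmod p$ for all $a,a'\in\F_p^\times$. This says that $BDB\equiv0\pmod p$. As $\det D$ is prime to $p$, it follows that $p^m$ divides $\det(B)^2$. This is impossible, because Hadamard's inequality gives
\[
0<\det(B)^2\leq m^m<p^m.\qedhere
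\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $N$ be the numerator of $\zeta(1-k)=-B_k/k$, and recall that $r(G)=\zeta(1-k)\Eis_n$.

Let $p$ be a prime. If $p$ is odd, let $c\geq2$ be a primitive root modulo $p^2$; if $p=2$, let $c:=3$. By Proposition \ref{prop:upper}, the class $t_p\Eis_n$ is $\Z_{(p)}$-integral, where
\[
t_p:=\tfrac12(1-c^k)\,\zeta(1-k).
\]
If $p-1\nmid k$, then $\frac12(1-c^k)$ is a unit at $p$, so $\ord_p(t_p)\leq\ord_p(N)$. If $p-1\mid k$, then $\ord_p\bigl(\frac12(1-c^k)\bigr)=1+\ord_p(k)$, so $\ord_p(t_p)=0$ by the von Staudt--Clausen theorem. In both cases $N\Eis_n$ is $\Z_{(p)}$-integral. As $p$ is arbitrary, $N\Eis_n$ is $\Z$-integral. Thus $\Eis_n$ is rational, and $\Delta:=\Delta(\Eis_n)$ divides $N$.

Suppose that a prime $p$ divides $N/\Delta$. Then $p$ is odd, since $\ord_2(B_k/k)<0$. Moreover $\zeta(1-k)/\Delta\in p\Z_{(p)}$, so the class
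\[
r(G)=\frac{\zeta(1-k)}{\Delta}\cdot\Delta\Eis_n
\]
is $p\Z_{(p)}$-integral. This contradicts Proposition \ref{prop:lower}. Therefore $\Delta(\Eis_n)=N$.
\qed

\end{document}
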